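# A linearization principle for the geometric smoothness of nonlinear curve subdivision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a regularity theorem of arbitrary order for nonlinear curve subdivision schemes that commute with similarities. It concerns the limit as a curve, covers point and Hermite data, and does not require the points to become equidistant. The Hölder exponent is that of a linear scheme, the normal linearization, up to a threshold set by the accuracy of one refinement step. A converse shows that this exponent is exact. We settle a conjecture of Ewald, Reif and Sabin: the tangential scheme is irrelevant for the Hölder regularity of the tangent, although it can limit that of the curvature. We construct interpolatory circle-preserving schemes of arbitrarily high smoothness. For dense data we also answer open smoothness questions of Dyn–Floater–Hormann, Reif–Weinmann and Ugail.

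## 1. Introduction

A geometric subdivision scheme refines polygons by local rules that commute with similarities. The basic question is how smooth the limit is as a curve.

For non-integer $s>1$, call a curve $G^s$ if it is locally an injectively parametrized graph of a $C^s=C^{\lfloor s\rfloor,s-\lfloor s\rfloor}$ function. Its arc-length parametrization is then $C^s$. Call it *almost* $G^s$ if it is $G^{s'}$ for all non-integer $s'\in(1,s)$.

### Previous results

Dyn and Hormann [DH] give conditions for tangent continuity of planar interpolatory schemes, and Ewald [Ew] gives convergence criteria.

The strongest general regularity theory is that of Ewald, Reif and Sabin [ERS]. It treats *GLUE schemes*, which map equidistant collinear points to equidistant collinear points (their property (E)). It requires the data to be *straightened*, that is, to become locally collinear and equidistant under refinement. The derivative of such a scheme splits into a tangential linear scheme $A$ and a normal linear scheme $B$. They prove that the limit is almost $C^{1,\alpha}$ if both $A$ and $B$ are, and they obtain $C^{2,\alpha}$ results when $A=B$. They close with three problems:

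1. Treat higher order regularity.
2. Prove that in their first-order theorem only $B$ matters.
3. Drop (E) and find a proof that does not depend on a parametrization.

Curvature continuity is known for some individual schemes [DW, IB]. Most recently, Ugail [Ug] proved it for a scheme whose data are not straightened, confirming the prediction in problem 2 for that scheme. He leaves both its Hölder exponent and the general conjecture open. Yang [Ya] studies smooth nonlinear analogues of linear schemes that use auxiliary control normals.

### New results

- **Theorem 1** addresses problems 1 and 3. It gives $G^s$ regularity of any order, without (E) and without straightening.
- **Theorem 7** proves the conjecture in problem 2, with no assumption on $A$. Regularity must be understood geometrically here, since for collinear data the parametrization does not involve $B$ at all. The theorem also gives curvature continuity when $A\ne B$.
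- **Theorem 8** is a converse: the predicted exponent cannot be improved.
- **Theorem 9** gives interpolatory circle-preserving schemes, using points only, with the smoothness of any Deslauriers–Dubuc scheme.
- **Theorem 10** shows that the thresholds in our results are real. In particular, the analogue of the conjecture for curvature is false.
- **Theorems 11–13** treat published schemes. The clothoid Lane–Riesenfeld schemes of [RW] have continuous curvature for degree $\ge2$. They have continuously differentiable curvature for degree $\ge4$, although the experiments in [RW] suggested otherwise. Ugail's conjectured exponent $2.830\ldots$ holds. The chordal and centripetal four-point schemes of [DFH] are almost $G^2$.

Like [ERS] and the proximity theory for manifold-valued data [WD], the theory applies to data that become locally straight. In the applications we prove that all sufficiently dense data do so. We make no claim about arbitrary coarse polygons.

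The proof adapts the "improvement of flatness" iteration of De Giorgi and Campanato. The linear objects that arise are subdivision schemes on irregular grids, as in [DGS].

## 2. Setting and main theorem

### Windows

Fix $d\ge2$ and $m\ge1$. A *node* is a point of $\mathbb R^d$ or, for Hermite schemes, a point together with a unit vector. A *chain* is a finite or periodic sequence of nodes. A scheme $S$ is given by
$$z'_{2i+\lambda}=g_\lambda(z_i,\dots,z_{i+m}),\qquad\lambda=0,1,$$
where $g_0,g_1$ commute with all similarities, including reflections.

A *window* $w$ consists of $n=2m+2$ consecutive nodes. We write $|w|$ for the distance between its first and last points. One step turns $w$ into $n+2$ nodes, hence into three windows $S_0w,S_1w,S_2w$, its *children*. A *path* is a sequence of windows, each a child of the previous one.

The window starting at index $i$ of level $\ell$ has the parameter interval $I(w)=2^{-\ell}[i,i+2]$. Its children have the left, middle and right halves of this interval. The limit curve $\gamma(t)$ is the limit, as $\ell\to\infty$, of the points of the windows with $t\in I(w)$.

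Choose orthonormal coordinates $(\xi,y)\in\mathbb R\times\mathbb R^{d-1}$. We write a window that is a graph over the $\xi$-axis as $(x,Y)$. Here $x=(x_1<\dots<x_n)$ are the *knots*, and $Y$ lists the ordinates $y_i$ and, in the Hermite case, the slopes $y_i'$. Put
$$h=h(x)=x_n-x_1,\qquad \hat x=(x-x_1)/h,\qquad |Y|_h=\max_i\max(|y_i|,h|y_i'|).$$
We call $\hat x$ the *shape* of $x$, and denote the equidistant shape by $e$. The data sampled from a function $f$ are $f|_x$. Linear operators on scalar data act on each of the $d-1$ components. The polynomials of degree at most $r$ form $\Pi_r$.

A window similar to some $(x,0)$ is *straight*. Let $K$ be a set of shapes. Move $w$ by a similarity so that its end points are $0$ and $(1,0)$, and set
$$\varphi(w)=|Y|_1,\qquad d_K(w)=\operatorname{dist}(x,K)+\varphi(w).$$
Both are infinite if $w$ is not a graph in this position. If $K$ is compact and $d_K(w)$ is small, then
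$$\operatorname{dist}(\hat x,K)\le C\,d_K(w)\tag{1}$$
in every frame whose axis is within $\pi/4$ of the chord of $w$. This holds because projection preserves the shape of a straight window.

### The normal linearization

A compact set $K$ of shapes is a **knot class** if:

- the maps $S_\lambda$ are $C^1$ near $K\times\{0\}$;
- for $x\in K$ we have $S_\lambda(x,0)=(T_\lambda x,0)$, where $T_\lambda x$ is increasing and has its shape in $K$;
- $h(T_\Lambda x)\to0$ uniformly in $x\in K$ as the length of the word $\Lambda$ tends to infinity.

Here $T_\Lambda$ is the composition along $\Lambda$. We call $T$ the *knot scheme*. For a GLUE scheme, $\{e\}$ is a knot class.

For $\hat x$ near $K$, write $S_\lambda(x,Y)=(X_\lambda(x,Y),F_\lambda(x,Y))$. By equivariance under $O(d-1)$, the map $X_\lambda$ is even in $Y$ and $F_\lambda$ is odd. For the same reason, $\partial_YF_\lambda(x,0)$ acts on every component by the same matrix $B_\lambda(x)$. This is the **normal linearization**. Its product along $\Lambda$, with the knots evolving under $T$, is $B_\Lambda(x)$.

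A **model of degree $r\ge1$** is a family of injective linear maps $Q_x$ from $\Pi_r$ to data. It must be smooth in $x$ for $\hat x$ near $K$, be covariant under translation and scaling of the axis, and satisfy
$$Q_xq=q|_x\quad(q\in\Pi_1),\qquad B_\lambda(x)Q_x=Q_{T_\lambda x}\quad(\hat x\in K).\tag{2}$$
The main example is sampling, $Q_xq=q|_x$, when the normal linearization reproduces $\Pi_r$. For $r=1$ sampling is always a model. To see this, differentiate the identity $S_\lambda(x,l|_x)=(T_\lambda x,l|_{T_\lambda x})$ with respect to $l\in\Pi_1$.

By compactness,
$$|Q_xq|_h\asymp\max_{0\le j\le r}h^j|q^{(j)}(x_1)|.\tag{3}$$
Put $\|q\|_x=\max_{1\le j\le r}|q^{(j)}(x_1)|$ and $[Y]_x=\min_{q\in\Pi_r}|Y-Q_xq|_h$. The **normal exponent** is
$$\sigma_r=\sup\bigl\{s:\ [B_\Lambda(x)Y]_{T_\Lambda x}\le C_s\,h(T_\Lambda x)^s\,|Y|_1\ \text{ for all }x\in K,\ \Lambda,\ Y\bigr\}.$$
For $K=\{e\}$ it is $-\log_2$ of an ordinary joint spectral radius.

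### Precision and flattening

The deviation from a polynomial after one step is
$$H_\lambda(x,q,E)=Y'-Q_{x'}q,\qquad\text{where }(x',Y')=S_\lambda(x,Q_xq+E).$$
Let $\beta\in[0,1]$. The model has **precision $(N,\beta)$** if, for some $C,\delta_0>0$,
$$|H_\lambda(x,q,0)|_h\le Ch^N\quad\text{whenever}\quad h\le\delta_0,\quad \|q\|_x\le\delta_0,\quad \operatorname{dist}(\hat x,K)\le\delta_0h^\beta .$$
For sampling and $\beta=0$, this says that one step has approximation order $N$ on polynomial graphs. For $r=1$ we have $H_\lambda(x,q,0)=0$, so every $N$ is allowed. Lemma 5 deduces precision up to $N=4$ from the linearization alone.

A chain **flattens to $K$ at rate $\beta$** if its windows of level $\ell$ satisfy $d_K(w)\le\varepsilon_\ell\min(1,|w|)^\beta$, where $\varepsilon_\ell\to0$. For $\beta=0$ we simply say that it flattens to $K$. "Straightened" in [ERS] means flattening to $\{e\}$.

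**Theorem 1.** *Let $K$ be a knot class with a model of degree $r$ and precision $(N,\beta)$. Every chain that flattens to $K$ at rate $\beta$ has a continuous limit curve. This curve is $G^s$ for every non-integer $s$ with*
$$1<s<\min(\sigma_r,\ N,\ r+1).$$

## 3. Proof of Theorem 1

**Lemma 2.** *Let $\hat x$ be near $K$, let $h\le1$, and let $\|q\|_x$ and $|E|_h/h$ be small. Then*
$$|H_\lambda(x,q,E)-H_\lambda(x,q,0)-B_\lambda(x)E|_h\le\Omega\bigl(h\|q\|_x+|E|_h/h\bigr)\,|E|_h ,\tag{4}$$
*where $\Omega(t)\to0$ as $t\to0$. For $C^{1,\nu}$ rules one can take $\Omega(t)=Ct^\nu$.*

*Proof.* First let $q=l$ be affine with slope $a$. At the straight window $(x,l|_x)$, the derivative of $S_\lambda$ maps perturbations along the line to perturbations along the line. On perpendicular perturbations it acts by $B_\lambda(x)$, with slopes measured per unit of $\xi$. The map $(\xi,y)\mapsto y-a\xi$ annihilates the direction of the line and sends $(0,E)$ to $E$. Hence $\partial_EH_\lambda(x,l,0)=B_\lambda(x)$.

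In general, translate and rescale so that $x_1=0$, $q(0)=0$ and $h=1$. The rescaled polynomial differs from its tangent line by $O(h\|q\|_x)$, and $E$ now has norm $|E|_h/h$. So (4) follows from the uniform continuity, or Hölder continuity, of $\partial_EH_\lambda$. ∎

**Lemma 3.** *For $r\ge2$, the restriction of the model to $\Pi_{r-1}$ has $\sigma_{r-1}\ge\min(\sigma_r,r)$.*

*Proof.* Let $s<\min(\sigma_r,r)$. Follow the linear scheme along a word, starting with $h_0=1$ and $|Y^0|_1\le1$. Then $Y^k=Q_{x^k}q_k+E_k$ with $q_0=0$ and $|E_k|_{h_k}\le Ch_k^s$.

By (2), $Q_{x^{k+1}}(q_{k+1}-q_k)=B_\lambda(x^k)E_k-E_{k+1}$. By (3), the leading coefficients of $q_k$ and $q_{k+1}$ therefore differ by $O(h_k^{s-r})$. The definition of a knot class gives $h_k\le C\theta^{k-j}h_j$ for $j\le k$, with $\theta<1$. Summing, the leading coefficient $a_k$ of $q_k$ is $O(h_k^{s-r})$. Removing $a_k(\xi-x_1^k)^r$ from $q_k$ changes the data by $O(h_k^s)$. ∎

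The main estimate follows. It works in one fixed frame and uses the actual knots of the nonlinear process. It therefore needs no stability of the knot scheme.

**Proposition 4.** *Let $r<s<\min(\sigma_r,N,r+1)$. There are $\delta>0$, $\theta<1$ and $C$ with the following property. Let $w_0,w_1,\dots$ be a finite or infinite path with $d_K(w_k)\le\delta\min(1,|w_k|)^\beta$. Suppose that $w_0=(x^0,Y^0)$ satisfies*
$$h_0\le\delta,\qquad |Y^0|_{h_0}\le\eta h_0^s,\qquad\eta\le\delta,$$
*and, if $r\ge2$, also $h_0^{N-s}\le\delta\eta$. Then, in the same frame, $w_k=(x^k,Q_{x^k}q_k+E_k)$, where $q_0=0$, the polynomial $q_k\in\Pi_r$ depends only on $w_0,\dots,w_k$, and*
$$\begin{gathered}|E_k|_{h_k}\le C\eta h_k^s,\qquad \|q_k\|_{x^k}\le C\eta,\qquad h_{k+j}\le C\theta^jh_k,\\ |(q_{k+1}-q_k)^{(i)}(x_1^k)|\le C\eta h_k^{s-i}\qquad(0\le i\le r).\end{gathered}\tag{5}$$

*Proof.* Since $s<\sigma_r$, we can fix $L$ such that, for $x\in K$ and all words of length $L$,
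$$h(T_\Lambda x)\le\tfrac14,\qquad [B_\Lambda(x)Y]_{T_\Lambda x}\le\tfrac18h(T_\Lambda x)^s|Y|_1 .$$

Consider a block of $L$ steps starting at $w_k=(x^k,Q_{x^k}q_k+E_k)$. Assume that $h_k$, $\|q_k\|_{x^k}$, $|E_k|_{h_k}/h_k$ and $\operatorname{dist}(\hat x^k,K)$ are at most $\delta_1$. After a translation, $w_k$ is within $O(\delta_1h_k)$ of a window $(x_*,0)$ with $\hat x_*\in K$ and $h(x_*)=h_k$. For small $\delta_1$, its next $L$ descendants are graphs close to those of $(x_*,0)$, with sizes comparable to $h_k$.

By (1), the precision estimate applies at each of these steps. Apply (4) repeatedly, keeping $q_k$ fixed. For $j\le L$, and with $\Lambda_j$ the word followed so far, we get
$$Y^{k+j}-Q_{x^{k+j}}q_k=B_{\Lambda_j}(x_*)E_k+o(1)|E_k|_{h_k}+O(h_k^N).$$
Here $o(1)\to0$ as $\delta_1\to0$, and the last term is absent if $r=1$. Fix $\delta_1$ so small that
$$h_{k+L}\le\tfrac12h_k,\qquad [Y^{k+L}]_{x^{k+L}}\le\tfrac12\Bigl(\frac{h_{k+L}}{h_k}\Bigr)^s|E_k|_{h_k}+C_1h_{k+L}^N .$$

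Put $q_{k+j}=q_k$ for $j<L$, and let $q_{k+L}$ attain $[Y^{k+L}]_{x^{k+L}}$. If $C_1\delta\le\frac12$, then $|E_k|_{h_k}\le\eta h_k^s$ implies $|E_{k+L}|_{h_{k+L}}\le\eta h_{k+L}^s$. Within the block the same bound holds up to a constant. The bound on $q_{k+L}-q_k$ then follows from (3).

It remains to check that the smallness assumptions persist. The sizes decay geometrically, so all knots stay within $O(h_0)$ of $x_1^0$. Summing the increments and using $s>r$ gives
$$\|q_k\|_{x^k}\le C\eta\sum_{j<k}h_j^{s-r}\le C'\eta .$$
The constants do not depend on $k$ or on $\delta$. So for small $\delta$ the induction continues through all blocks. ∎

*Proof of Theorem 1.*

**Convergence.** Once $d_K$ is small, window sizes halve within a fixed number of steps. Each child lies within $O(|w|)$ of its parent $w$. Hence the points converge uniformly along paths. Windows of the same level whose parameter intervals meet share a node. So $\gamma$ is well defined and continuous.

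**Polynomial approximation.** By Lemma 3 we may assume $r<s<r+1$. Take $\eta=\delta$ and an admissible $h_0$ in Proposition 4. Let $w_0$ be any window of a sufficiently high level. Magnify and move it so that its end points are $0$ and $(h_0,0)$. The flattening hypothesis survives magnification, and $|Y^0|_{h_0}=\varphi(w_0)h_0\le\eta h_0^s$. So the proposition applies to every path from $w_0$.

Write $\gamma=(\xi,y)$ on $I(w_0)$. The function $\xi$ is nondecreasing, because the knots increase at each level. Given a path to $w_k$ and $t\in I(w_k)$, continue the path towards $t$. By (5), the $q_j$ converge to some $q_\infty$, and $y(t)=q_\infty(\xi(t))$. Also $|\xi(t)-x_1^j|\le Ch_j$. Summing the increments in (5) gives
$$|y(t)-q_k(\xi(t))|\le C\eta h_k^s\qquad(t\in I(w_k)).\tag{6}$$

**Arcs do not collapse.** We claim that $J=\xi(I(w))$ has length at least $c\,h(w)$ for every descendant $w$ of $w_0$.

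Rescale so that $h(w)=1$. The $2^{k+1}-1$ descendants of $w$ of generation $k$ have first knots $a_1<a_2<\cdots$ and sizes $b_j$. With constants independent of $w$ and $k$,
$$c_1^k\le b_j\le C,\qquad a_{j+1}-a_j\ge c_2b_j,\qquad\operatorname{dist}(a_j,J)\le Cb_j .$$
Suppose $|J|\le c_1^k$, and place the origin in $J$. Then $|a_j|\le(C+1)b_j$. Thus the $a_j$ are bounded and satisfy $a_{j+1}-a_j\ge c_3\max(|a_j|,c_1^k)$. Such a sequence has $O(k)$ terms. This is impossible for a fixed large $k$, which proves the claim.

**Conclusion.** It follows that $\xi$ is strictly increasing, so $\gamma$ traces the graph of a continuous function $f$.

Let $[t_1,t_2]\subset I(w_0)$, and take a deepest descendant $w$ with $I(w)\supset[t_1,t_2]$. No child covers $[t_1,t_2]$, so $t_2-t_1>|I(w)|/4$. Hence $[t_1,t_2]$ contains the interval of a third-generation descendant of $w$, and $\xi(t_2)-\xi(t_1)\ge c\,h(w)$.

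By (6), on every interval $J'$ the function $f$ is therefore within $C|J'|^s$ of a polynomial of degree at most $r$. For $r<s<r+1$ this implies $f\in C^s$, by Campanato's theorem [Ca]. The relative interiors of the intervals $I(w_0)$ cover the parameter domain. ∎

The same estimates give $q_\infty'(\xi(t))=f'(\xi(t))$. So in the Hermite case the unit vectors converge to the tangents of the limit curve.

## 4. Checking the hypotheses

Say that the normal linearization *reproduces $\Pi_r$ near $K$* if $B_\lambda(x)q|_x=q|_{T_\lambda x}$ for all $q\in\Pi_r$ and all $\hat x$ in a neighbourhood of $K$.

**Lemma 5.**

*(a) For $C^{1,\nu}$ rules, $0<\nu\le1$, every model of degree 2 has precision $(2+\nu\beta,\beta)$ for each $\beta\in(0,1]$.*

*(b) If in addition $\Pi_2$ is reproduced near $K$, sampling has precision $(2+\nu,0)$. This applies whenever $S$ preserves circles, meaning that it maps samples of a circle to samples of the same circle.*

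*(c) If the rules are $C^3$ and $\Pi_3$ is reproduced near $K$, sampling of degree 3 has precision $(4,0)$.*

*Proof.* (a) Write $q=l+p$, where $l$ is the tangent line at $x_1$. Then $Q_xp=O(h^2)$, and the new knots are $x'=T_\lambda x+O(h^2)$. By (4),
$$H_\lambda(x,q,0)=H_\lambda(x,l,Q_xp)-Q_{x'}p=\bigl(B_\lambda(x)Q_x-Q_{T_\lambda x}\bigr)p+O(h^{2+\nu}).$$
By (2), the first term on the right is $O(h^2\operatorname{dist}(\hat x,K)^\nu)$.

(b) Now that term vanishes. If $S$ preserves circles, apply it to samples of the circles $y=\kappa\xi^2/2+O(\kappa^3)$ and differentiate at $\kappa=0$. This shows that $\xi^2$ is reproduced.

(c) Move the graph of $q$ rigidly so that it touches the axis at the first node. It becomes the graph of a function $f$ with uniformly bounded derivatives. The window becomes $(u,f|_u)$, with $f|_u=O(h^2)$ and $\hat u=\hat x+O(h)$. Since $X_\lambda$ is even and $F_\lambda$ is odd in $Y$, the child $(u',Y')$ satisfies
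$$u'=T_\lambda u+O(h^3),\qquad Y'=B_\lambda(u)f|_u+O(h^4)=f|_{T_\lambda u}+O(h^4).$$
As $f'=O(h)$ on the window, $Y'=f|_{u'}+O(h^4)$ in the norm $|\cdot|_h$. Moving back proves the claim. ∎

Let $K_R$ be the set of shapes whose adjacent gaps have ratios in $[1/R,R]$. A statement holds **for dense data** if for each $R$ there is $\varepsilon>0$ such that it holds for all chains with adjacent edge-length ratios in $[1/R,R]$ and turning angles at most $\varepsilon$. In the Hermite case, the angles between the unit vectors and the adjacent edges must also be at most $\varepsilon$. This covers all sufficiently fine samples of a regular $C^1$ curve with bounded ratios of adjacent steps.

**Lemma 6.**

*(a) Let $K$ be a knot class with $\sigma_1>1$. Suppose the shapes of $T_\Lambda x$ tend to $K$, uniformly for $x$ near $K$. Then every chain whose windows have small enough $d_K$ flattens to $K$.*

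*(b) Suppose the rules are $C^1$ near all straight windows, $T$ is midpoint insertion, and $\sigma_1>1$ on each $K_R$. Then dense data with ratio bound $R$ flatten to $K_{2R}$.*

*Proof.* Apply Proposition 4 with $r=1$ and $\beta=0$. If $\varphi(w_0)$ is small, it gives $\varphi(w_k)\le C\theta_1^k\varphi(w_0)$ with $\theta_1<1$, as long as the path satisfies $d_K\le\delta$.

(a) By invariance of $K$ and uniform attraction, there is $\delta_2>0$ such that knot orbits starting within $\delta_2$ of $K$ stay within $\delta/2$. After a fixed number $L$ of steps they are within $\delta_2/2$. A sufficiently flat window follows such an orbit closely for $L$ steps. Its descendants therefore keep $d_K\le\delta$ and return to $d_K\le\delta_2$. By induction this continues forever, and $\varphi\to0$ uniformly. Repeating the comparison with larger $L$ gives $d_K\to0$ uniformly.

(b) Each new edge has $\frac12(1+O(\varphi))$ times the length of its parent edge. So the largest absolute logarithmic ratio of adjacent edges grows by at most $C\varphi(w_k)$ at step $k$. These increments sum to $O(\varphi(w_0))$. By induction the ratios stay below $2R$, and $d_{K_{2R}}(w_k)\le C\varphi(w_k)\to0$. ∎

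Suppose that in (a) the rules are $C^1$ near all straight windows and the attraction is uniform on every $K_R$. Then dense data flatten to $K$, because finitely many steps bring them close to $K$.

**Example without (E).** De Rham's corner cutting with parameter $0<u<1/3$ turns gaps $a,b$ into $(1-2u)a$, $u(a+b)$, $(1-2u)b$. Property (E) fails unless $u=1/4$. Since $u/(1-2u)<1$, the set $K_R$ is, for large $R$, a knot class that absorbs all shapes. Each jump of slope is split in the proportion $b:a$, so the jumps decay geometrically and $\sigma_1>1$. Hence every $C^1$ geometric scheme with this knot scheme and normal linearization gives Hölder continuous tangents for dense data.

## 5. The Ewald–Reif–Sabin conjecture and a converse

In this section $S$ is a GLUE scheme with $C^{1,\nu}$ rules, and $K=\{e\}$. The stationary schemes $A$ and $B$ are the tangential and normal parts of its derivative, so $B_\lambda=B_\lambda(e)$.

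As in [ERS], a linear scheme that is *almost $C^{k,\alpha}$*, with $0<\alpha\le1$, has difference schemes up to order $k+1$, and the last of them has joint spectral radius at most $2^{-k-\alpha}$.

We use one estimate from [ERS, proofs of Lemma 4.3 and Theorem 6.1]. If $A$ and $B$ are almost $C^{1,\beta_0}$, if $\beta_1<\beta_0$, and if $d_K(w_0)$ is small, then along every path
$$d_K(w_k)\le C2^{-\beta_1k}d_K(w_0).\tag{7}$$
Since $|w_{k+1}|/|w_k|=\frac12+O(d_K(w_k))$, it follows that $|w_k|\asymp2^{-k}|w_0|$.

**Theorem 7.** *Let $\gamma$ be the limit of a straightened chain.*

*(i) If $B$ is almost $C^{1,\alpha}$, then $\gamma$ is almost $G^{1+\alpha}$, whatever $A$ is.*

*(ii) If $B$ is almost $C^{2,\alpha}$ and $S$ preserves circles, then $\gamma$ is almost $G^{2+\min(\alpha,\nu)}$, whatever $A$ is.*

*(iii) If $B$ is almost $C^{2,\alpha}$ and $A$ is almost $C^{1,\beta}$, then $\gamma$ is almost $G^{2+\min(\alpha,\nu\beta)}$.*

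*Proof.* (i) For $r=1$ we have $[Y]_e\asymp|\Delta^2Y|$, so $\sigma_1\ge1+\alpha$. Apply Theorem 1.

(ii) By Lemma 5(b), sampling is a model of degree 2 with precision $(2+\nu,0)$. Now $[Y]_e\asymp|\Delta^3Y|$, so $\sigma_2\ge2+\alpha$. Apply Theorem 1.

(iii) Since $B$ has a third difference scheme, it maps the samples of $\xi^2$ on $\mathbb Z$ to the samples of a quadratic $P$ on the new knots. Shift invariance and reproduction of $\Pi_1$ give $P(\xi-1)=P(\xi)-2\xi+1$. Hence $P=\xi^2+\text{const}$. As $h^2$ is divided by 4 in each step, there is a constant $c$ for which $Q_xq=(q+ch^2q'')|_x$ satisfies (2). Again $\sigma_2\ge2+\alpha$.

By Lemma 3, $B$ is almost $C^{1,1}$. By (7), the chain flattens at every rate $\beta'<\beta$. Apply Lemma 5(a) and Theorem 1. ∎

For the converse we need $\sigma_r$ to be the *true exponent* of $B$: for each $s>\sigma_r$, some limit function of $B$ is not $C^s$. In the range considered below this is immediate for interpolatory $B$, and it is classical for stable $B$ [Ri].

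**Theorem 8.** *Let $A$ and $B$ be almost $C^{1,\beta_0}$. Suppose a model of degree $r$ has precision $(N,\beta)$ with $\beta<\beta_0$. Suppose also that $r<\sigma_r<\min(N,r+1)$ and that $\sigma_r$ is the true exponent of $B$. Then all straightened chains have almost $G^{\sigma_r}$ limits. For each $s>\sigma_r$, there are straightened chains arbitrarily close to a straight equidistant one whose limits are not $G^s$.*

*Proof.* The first claim follows from (7) and Theorem 1.

Write $\sigma=\sigma_r$. We may assume $s<\min(N,r+1)$. Fix $\beta_1\in(\beta,\beta_0)$ and put $a=\nu\min(\beta_1,\frac{r+\sigma}2-1)>0$. Choose $s_\pm$ with
$$\tfrac{r+\sigma}2<s_-<\sigma<s_+<s_*:=\min(s,\ s_-+a).$$

**A slowly decaying linear mode.** For scalar window data $Y$, let $\Phi[Y]$ be the limit function of $B$ on $[0,2]$. The space $W=\{Y:\Phi[Y]\in\Pi_r\}$ is invariant under the $B_\lambda$ and contains $Q_e\Pi_r$. The uniform distance $\operatorname{dist}(\Phi[Y],\Pi_r)$ is a norm on the quotient by $W$.

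The joint spectral radius on this quotient is at least $2^{-\sigma}$. Otherwise Campanato's theorem would put every $\Phi[Y]$ in $C^{s'}$ for some fixed $s'>\sigma$. By the Berger–Wang theorem [BW], the joint spectral radius is the supremum of the normalized spectral radii of finite products. So there are a word $\Lambda$ of length $L$ and a complex functional $\psi\ne0$ with
$$\psi|_W=0,\qquad\psi B_\Lambda=\mu\psi,\qquad|\mu|>2^{-s_+L}.$$

**The mode persists.** Take real data $Y$ with $\psi(Y)\ne0$. Start from the planar window $(x^0,h_0^sY)$, with equidistant knots and small $h_0$. By (7), Proposition 4 applies to all paths, with exponent $s_-$ and $\eta=|Y|_1h_0^{s-s_-}$. Thus $|E_k|\le CM_k$, where $M_k=h_0^s2^{-s_-k}$. Below, $\varepsilon$ denotes quantities that tend to $0$ with $h_0$.

For $j\ge k$ put $p=q_j-q_k$ and
$$R_j=Y^j-Q_{x^j}q_k=E_j+Q_{x^j}p.$$
Then $R_{j+1}=H_\lambda(x^j,q_j,E_j)+Q_{x^{j+1}}p$. By (5), $h_j^i|p^{(i)}(x^j_1)|\le CM_k$ for all $i$. By (7), $x^j$ and $x^{j+1}$ are within $\varepsilon2^{-aj}h_j$ of an equidistant knot vector and its child. Using (2) and (4), we obtain
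$$R_{j+1}=B_\lambda R_j+O(\varepsilon2^{-aj}M_k+h_j^N).$$
The products of the $B_\lambda$ are bounded, since $B$ converges. So, if $\Sigma$ is the word leading from level $k$ to level $j$,
$$R_j=B_\Sigma E_k+O(\varepsilon h_0^s2^{-s_*k}),\qquad\text{uniformly in }j.\tag{8}$$

Now follow the path $\Lambda\Lambda\Lambda\cdots$, and let $k$ be a multiple of $L$. Since $\psi(Q_{x^j}p)=O(\varepsilon2^{-aj}M_k)$, equation (8) gives
$$\psi(E_{k+L})=\mu\,\psi(E_k)+O(\varepsilon h_0^s2^{-s_*k}).$$
We have $\psi(E_0)=h_0^s\psi(Y)$ and $s_*>s_+$. Dividing by powers of $\mu$ and summing shows that, for a fixed small $h_0$,
$$|\psi(E_k)|\ge c\,2^{-s_+k}.\tag{9}$$

**The mode is visible in the limit.** Let $j\to\infty$ in (8) along all continuations of the path from $w_k$. With $I(w_k)$ rescaled to $[0,2]$, this gives
$$(f-q_k)\circ\xi=\Phi[E_k]+O(2^{-s_*k}).$$
Suppose $f\in C^s$. Then $f-q_k=p_k+O(2^{-sk})$ on $\xi(I(w_k))$ for some $p_k\in\Pi_r$. By (6), $p_k=O(2^{-s_-k})$ on this interval, whose length is comparable to $2^{-k}$.

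Summing the knot errors over $j\ge k$ shows that $\xi$ differs from an affine function on $I(w_k)$ by $O(2^{-(1+a)k})$. So $p_k\circ\xi$ is within $O(2^{-(s_-+a)k})$ of $\Pi_r$. Therefore
$$|\psi(E_k)|\le C\operatorname{dist}(\Phi[E_k],\Pi_r)=O(2^{-s_*k}),$$
contradicting (9). ∎

## 6. Circle-preserving schemes of any smoothness

Let $s_M$ be the Hölder exponent of the $2M$-point Deslauriers–Dubuc scheme [DD]. It is known [Da, Ri] that $s_M<2M$, that $s_M\to\infty$, and that
$$s_2=2,\qquad s_3=2.830\ldots,\qquad s_4=3.55\ldots,\qquad s_5=4.19\ldots$$

For $M\ge2$ and $0<\omega<1/16$, define an interpolatory scheme $C_{M,\omega}$ in $\mathbb R^d$ as follows. To insert a point between $p_0$ and $p_1$, choose coordinates with $p_0=(-a,0)$, $p_1=(a,0)$ and $p_i=(x_i,y_i)$. Let $u\in\Pi_{2M-3}$ satisfy
$$u(x_i)=\frac{y_i}{x_i^2+|y_i|^2-a^2},\qquad -M<i\le M,\quad i\ne0,1 .$$
Insert the point $(\xi,y)$ with
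$$\xi=-\omega(x_{-1}+x_2),\qquad y=\frac{2(\xi^2-a^2)\,u(\xi)}{1+\sqrt{1+4(a^2-\xi^2)|u(\xi)|^2}} .$$
This $y$ solves $y=(\xi^2+|y|^2-a^2)u(\xi)$. The rule commutes with similarities and is smooth near straight equidistant windows. Circles through $p_0,p_1$ correspond to constant $u$. So circles are preserved, also when the samples are unevenly spaced.

**The tangential scheme.** The knot scheme, and hence $A$, is the linear four-point scheme with tension $\omega$. Let $L_i$ be the logarithm of the ratio of the right to the left edge length at $p_i$. To first order,
$$L'_{2i}=(1-4\omega)L_i-2\omega(L_{i-1}+L_{i+1}),\qquad L'_{2i+1}=4\omega(L_i+L_{i+1}).$$
This is twice the second difference scheme of $A$. The pair $(L_0,\ L_{-1}+L_1)$ evolves by the matrix
$$\begin{pmatrix}1-4\omega&-2\omega\\8\omega&4\omega\end{pmatrix},\qquad\text{with eigenvalues }\ \mu=\tfrac12\bigl(1+\sqrt{1-16\omega}\bigr)\ \text{ and }\ 1-\mu.\tag{10}$$
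The symbol of the mask is $1+8\omega\cos t\,(1-\cos t)>0$. As observed in [Ri], the largest coefficient of each iterated mask is then the central one, which is $O(\mu^k)$ by (10). So $A$ is almost $C^{1,\beta(\omega)}$ with $\beta(\omega)=-\log_2\mu$. This exponent takes every value in $(0,1)$.

**Theorem 9.** *For all chains whose windows are close enough to straight equidistant ones, $C_{M,\omega}$ produces almost $G^{s_M}$ curves. If $s_M$ is not an integer, this exponent cannot be improved.*

*Proof.* To first order, $y=(\xi^2-a^2)u(\xi)$ is the Lagrange interpolant of degree $2M-1$. So sampling is a model of that degree, and $B$ is the Deslauriers–Dubuc scheme. Since $B$ is interpolatory, $\sigma_{2M-1}\ge s_M$. The chains in question are straightened, by (7).

To check precision, let the points lie on a $C^s$ curve, where $2<s\le2M$. In the chosen coordinates the curve is the graph of $f=(\xi^2-a^2)g$. The divided difference $g=f[-a,a,\xi]$ is bounded in $C^{s-2}$, uniformly in $a$. The polynomial $u$ interpolates
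$$\frac{g}{1+(\xi^2-a^2)|g|^2},$$
which is also bounded in $C^{s-2}$. The interpolation error is thus $O(h^{s-2})$. Since $\partial y/\partial u=O(h^2)$, the inserted point satisfies
$$|y-f(\xi)|=O(h^s).\tag{11}$$
In particular the precision is $(2M,0)$, and Theorem 1 applies. For sharpness use Theorem 8 with $r=\lfloor s_M\rfloor$, for which $\sigma_r=s_M$. ∎

Thus the curve can be arbitrarily smooth while the tangential scheme is barely $C^1$. Two small modifications show that the precision threshold in Theorem 1 cannot be removed.

**Theorem 10.**

*(a) Let $M\ge5$, and add $a^{-2}|y_{-1}|^2y_{-1}$ to the inserted ordinate. This changes neither $T$ nor any $B_\lambda(x)$. Limits of straightened chains are almost $G^4$, but only straight ones are $G^s$ for some $s>4$.*

*(b) Let $M\ge4$, and add $(3+x_{-1}/a)\,y_{-1}$ instead. This changes neither $A$ nor $B$. Limits of straightened chains are almost $G^{2+\beta(\omega)}$, and some of them are not $G^s$ for any $s>2+\beta(\omega)$.*

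By (a), order 4 in Lemma 5(c) is the most that the linearization alone can guarantee. By (b), Theorem 7(iii) is sharp: with $B$ fixed, the Hölder exponent of the curvature takes every value in $(0,1)$ as $A$ varies.

*Proof.* The lower bounds follow from Theorem 1 with Lemma 5(c), and from Theorem 7(iii). All nodes lie on the limit curve. So if the limit is $G^s$ with $2<s\le2M$, then (11) forces the added term to be $O(h^s)$.

(a) Near a point of nonzero curvature we have $|y_{-1}|\asymp h^2$, so the added term has size $\asymp h^4$. For $s>4$ the curvature must therefore vanish everywhere.

(b) Take the planar points $(t_i,\varepsilon t_i^2)$, $|i|\le2n$, where $t_i=i$ for $i\le0$ and $t_i=(1+\varepsilon)i$ for $i>0$. Choose $\mu_1$ with $\mu<\mu_1<\sqrt\mu$. By (7), $d_K=O(\varepsilon\mu_1^k)$ at level $k$.

The pair $(L_0,L_{-1}+L_1)$ at the origin starts at $(\varepsilon,0)+O(\varepsilon^2)$. It follows (10) with errors $O(\varepsilon^2\mu_1^{2k})$. Hence
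$$\mu^{-k}L_0\ \longrightarrow\ \varepsilon\,\frac{\mu-4\omega}{2\mu-1}+O(\varepsilon^2),$$
which is nonzero for small $\varepsilon$.

By (4), the second divided differences of the ordinates are refined by the second divided difference scheme of $B$, up to relative errors $O(\varepsilon\mu_1^k)$. That scheme preserves constants, and it has bounded powers because $s_M>2$. So these divided differences remain $\varepsilon+O(\varepsilon^2)$.

For the edge starting at the origin we conclude that $|y_{-1}|\asymp4^{-k}$ and $3+x_{-1}/a=2L_0+O(\mu_1^{2k})\asymp\mu^k$. The added term therefore has size $\asymp2^{-(2+\beta(\omega))k}$. ∎

## 7. Schemes from the literature

### 7.1 Clothoid Lane–Riesenfeld schemes

Reif and Weinmann [RW] average two planar Hermite nodes by taking the midpoint of an approximately interpolating clothoid. Let $\mathrm{LR}_1$ insert this average between neighbours. Let $\mathcal A$ replace a chain by the averages of its neighbouring pairs, and put $\mathrm{LR}_k=\mathcal A^{k-1}\mathrm{LR}_1$.

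They prove tangent continuity for $k=1$. Their experiments suggest continuous curvature for $k\ge2$. They also suggest that the curvature is not differentiable for $k=3$ or for higher degrees.

**Theorem 11.** *For dense data, the limit of $\mathrm{LR}_k$ is*

- *almost $G^s$ with $s=5-\log_2(2+\sqrt6)=2.846\ldots$, if $k=2$;*
- *almost $G^3$, if $k=3$;*
- *$G^{3.04}$, for every $k\ge4$.*

*Proof.* The average is smooth near straight pairs and commutes with similarities. The tangent angle of the clothoid, measured from the chord, is a quadratic polynomial. To first order it has the prescribed end values $\beta_0,\beta_1$ and the middle value $-(\beta_0+\beta_1)/4$ [RW, §§2–3]. So the linearized average evaluates the cubic Hermite interpolant at the midpoint. Hence $\Pi_3$ is reproduced on all knots, and Lemma 5(c) gives precision $(4,0)$.

The knot scheme is linear Lane–Riesenfeld subdivision. For $k\ge2$ it maps $K_R$ into $K_{(1+R)/2}$. By Lemma 6(a), the remark after it, and Theorem 1, it remains to bound $\sigma_3$ for $K=\{e\}$.

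Represent Hermite data with spacing $\tau$ by their $C^1$ piecewise cubic interpolant $f$. At each knot record
$$v_i=\bigl(\tau^2\cdot\text{jump of }f'',\ \ \tau^3\cdot\text{jump of }f'''/\sqrt{12}\bigr)^{\mathsf T}.$$
Then $[Y]\asymp\max|v_i|$ over the interior knots of a window. Extend the window by its end cubics, so that $v$ has finite support.

Insertion acts by $v'_{2i}=\Theta v_i$ and $v'_{2i+1}=0$, where $\Theta=\operatorname{diag}(\frac14,\frac18)$.

For averaging, sample $\xi_+^2/2$ and $\xi_+^3/6$ at the half-integers. With $t=\xi+\frac12$, their new interpolants on $[-\frac12,\frac12]$ are $-t^2/8+t^3/4$ and $-t^2/16+t^3/12$. Reading off the jumps, $v_i$ contributes $Uv_i$ to the new knot on its left and $U^{\mathsf T}v_i$ to the one on its right, where
$$U=\frac14\begin{pmatrix}-1&-\sqrt3\\ \sqrt3&2\end{pmatrix}.$$

*Case $k=2$.* The absolute values of the entries of $U\Theta$, and those of $U^{\mathsf T}\Theta$, form the matrix $\frac1{32}\begin{pmatrix}2&\sqrt3\\2\sqrt3&2\end{pmatrix}$. Its spectral radius is $(2+\sqrt6)/32$. (This linear scheme is a de Rham transform in the sense of [DM].)

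*Case $k=3$.* The mask of $\mathcal A^2$ is $U^2$, $\operatorname{diag}(\frac12,\frac78)$, $(U^2)^{\mathsf T}$, with $U^2=\frac1{16}\begin{pmatrix}-2&-\sqrt3\\ \sqrt3&1\end{pmatrix}$. After multiplication by $\Theta$, the two refinement rules have maximum norms $\frac18$ and $(4+\sqrt3)/64<\frac18$. So $\sigma_3\ge3$.

*Case $k\ge4$.* The mask of $\mathcal A^3$ is $-I/64$, $Z$, $Z^{\mathsf T}$, $-I/64$, where
$$Z=\frac1{64}\begin{pmatrix}-3&-12\sqrt3\\12\sqrt3&33\end{pmatrix},\qquad Z^{\mathsf T}Z+ZZ^{\mathsf T}=\frac2{64^2}\operatorname{diag}(21^2,39^2).$$
Estimate the two inner and the two outer mask entries separately. The $\ell^2$ norm of the linearized $\mathrm{LR}_4$, acting on $v$, is then at most
$$\frac{\sqrt2}{64}\Bigl(\max\bigl(\tfrac{21}4,\tfrac{39}8\bigr)+\tfrac14\Bigr)=\frac{11\sqrt2}{128}<2^{-3.04}.$$

The symbol $Ue^{it}+U^{\mathsf T}e^{-it}$ of $\mathcal A$ is Hermitian. Its eigenvalues are $\frac14\bigl(c\pm\sqrt{12-3c^2}\bigr)$, where $c=\cos t$. They lie in $[-1,1]$, because $(4-|c|)^2-(12-3c^2)=4(1-|c|)^2\ge0$. So further averaging does not increase the $\ell^2$ norm, and $\sigma_3>3.04$ for all $k\ge4$. ∎

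The proof applies in any dimension, to any smooth similarity-equivariant average with the same linearization.

### 7.2 Schemes that insert midpoints on lines

Suppose $T$ is midpoint insertion. After a bounded number of steps, each knot window contains at most one initial knot, and it is equidistant on either side of that knot. Along a path, the windows contain this junction for some time and are equidistant afterwards.

During the first stretch, the data at the indices $-n,\dots,n$ around the junction are refined by a fixed matrix $J_\rho$, where $\rho\in[1/R,R]$ is the ratio of the two spacings. Data outside the window may be filled in by zeros. Let $\lambda_*$ be the largest spectral radius of the matrices $J_\rho$ modulo $\Pi_r$. By compactness, their $k$th powers on this quotient are uniformly $O((\lambda_*+\varepsilon)^k)$. Composing the two stretches gives
$$\sigma_r(K_R)\ge\min\bigl(\sigma_r(\{e\}),\ -\log_2\lambda_*\bigr).\tag{12}$$

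Ugail's planar scheme $T_{\rm CV}$ [Ug] estimates curvatures from circumscribed circles and filters them with the weights $(-3,22,-3)/16$. It then inserts the midpoint of an arc whose curvature interpolates the filtered values. He proves curvature continuity, and conjectures that the arc-length parametrization is $C^{2,\alpha}$ for every $\alpha<0.830$.

**Theorem 12.** *For dense data, the limit of the planar scheme $T_{\rm CV}$ is almost $G^{s_3}$, where $s_3=2.830\ldots$*

*Proof.* We use the following facts from [Ug, §§3–4]. The rule is smooth near straight windows, it preserves circles, and its knot scheme is midpoint insertion. The curvature of the inserted arc is linear to first order, and $B$ is the six-point Deslauriers–Dubuc scheme. Thus the precision is $(3,0)$ by Lemma 5(b), and $\sigma_2(\{e\})=s_3$.

On arbitrary knots, the linearized curvature estimates are $\kappa_i=2[x_{i-1},x_i,x_{i+1}]y$. The new ordinate is $\frac12(y_i+y_{i+1})-\frac18(x_{i+1}-x_i)^2c_i$, where
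$$c_i=(-3\kappa_{i-1}+19\kappa_i+19\kappa_{i+1}-3\kappa_{i+2})/32 .$$
If $a$ and $b$ are the gaps to the left and right of $x_i$, it follows that
$$\kappa'_{2i+1}=c_i,\qquad\kappa'_{2i}=2\kappa_i-\frac{a\,c_{i-1}+b\,c_i}{a+b}.$$

Consider $J_\rho$ modulo $\Pi_1$, in the coordinates $\kappa_i$. The difference $J_\rho-J_1$ affects only the entry at the junction, by a multiple of $c_0-c_{-1}$. So it annihilates even sequences, and its range consists of even sequences. The matrix $J_1$ preserves both even and odd sequences. Hence $J_\rho$ is block triangular with the same diagonal blocks as $J_1$, and the two have the same characteristic polynomial.

This remains true modulo the common eigenvector $\kappa\equiv1$, that is, modulo $\Pi_2$. Thus $\lambda_*\le2^{-s_3}$. Apply (12), Lemma 3, Lemma 6(b) and Theorem 1. ∎

### 7.3 The chordal and centripetal four-point schemes

Dyn, Floater and Hormann [DFH] interpolate four points by a parametric cubic and evaluate it at the middle of the central parameter interval. The parameter steps are recomputed at each level. They are the edge lengths in the chordal scheme, and their square roots in the centripetal scheme. The authors prove convergence and report smoothness from experiments.

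The theory of [ERS] applies to the centripetal scheme near equidistant data, with an exponent limited by the tangential scheme. The chordal scheme does not straighten unevenly spaced data.

**Theorem 13.** *For dense data, both schemes produce almost $G^2$ curves.*

*Proof.* Both rules are smooth near straight windows. In both cases $B$ is the classical four-point scheme, so $\sigma_1(\{e\})=2$.

*Chordal scheme.* Here $T$ is midpoint insertion, and $B_\lambda(x)$ is cubic Lagrange interpolation, the irregular four-point scheme studied in [DGS]. The matrix $J_\rho$ is block triangular. Its central block has the indices $-2,\dots,2$, and its other diagonal entries are $-\frac1{16}$ or $0$.

The monomials give the central block the eigenvalues $1,\frac12,\frac14,\frac18$. For spacings $a,b$ its trace is
$$1+\frac34\cdot\frac{a+b/2}{a+b}+\frac34\cdot\frac{b+a/2}{a+b}=\frac{17}8,$$
so the fifth eigenvalue is $\frac14$. Thus $\lambda_*=\frac14$ modulo $\Pi_1$. Apply (12), Lemma 6(b) and Theorem 1.

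*Centripetal scheme.* By Lemma 6(a) and Theorem 1, it suffices to show that $T$ drives shapes to $e$, uniformly on each $K_R$.

Let $L_i$ be the logarithm of the ratio of the right to the left gap at knot $i$, and put $D_i=\tanh(L_i/4)$. Given consecutive gaps $a^2,b^2,c^2$, the middle one, between knots $0$ and $1$, splits into $\frac12b^2(1-\tau_0)$ and $\frac12b^2(1+\tau_0)$. Newton's interpolation formula gives
$$2\tau_0=\lambda D_0+(1-\lambda)D_1,\qquad\lambda=\frac{c+b/2}{a+b+c}.$$
Since $|\tau_0|<\frac12$, the knots remain increasing. The logarithmic ratios at the inserted knot and at knot $0$ become
$$2\operatorname{artanh}\tau_0\qquad\text{and}\qquad L_0+\log\frac{1-\tau_0}{1+\tau_{-1}} .$$
Suppose all $|L_i|\le F$. By convexity of $\operatorname{artanh}$ on $[0,1)$, inserted knots then get $|L|\le\min(F/4,\log3)$, and the values at existing knots change by at most $F/4$.

After the first step, old and new knots alternate. Let $F$ be the maximum of $|L_i|$ over the old knots and of $\frac72|L_i|$ over the new knots of a window. We claim that if $F>0$, then $F$ is strictly smaller in each child.

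Inserted knots contribute at most $\frac78F$. Formerly new knots contribute at most $(\frac27+\frac14)F$. Old knots with $|L_0|<\frac34F$ contribute less than $F$. By symmetry, it remains to treat an old knot with $L_0\ge\frac34F$.

Put $u=\min(F/14,\frac14\log3)$. Then $|D_{\pm1}|\le u$. Using $\tanh t\ge t-t^3/3$, we also have
$$D_0\ge\tanh(21u/8)>2u.$$
Since $c\ge b/\sqrt3>b/2$, the weight of $D_0$ in $2\tau_0$ is at least $\frac23\cdot\frac b{a+b}$. Likewise its weight in $2\tau_{-1}$ is at least $\frac23\cdot\frac a{a+b}$. Therefore
$$2(\tau_0+\tau_{-1})\ge\tfrac23D_0-\tfrac43u>0 .$$
So $L_0$ strictly decreases and stays positive, which proves the claim.

By compactness, the decrease is uniform on $\{\varepsilon\le F\le F_0\}$ for any $0<\varepsilon<F_0$. Hence $F\to0$ uniformly on each $K_R$. ∎
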